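# Random scaling and the Gumbel domain: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R,S>0$ be independent. Hashorva, Pakes and Tang found the tail of $RS$ when $R$ is in the Gumbel or Weibull max-domain of attraction and $S$ has a regularly varying tail at a finite endpoint. We find the exact hypothesis. Multiplication by $S$ preserves the Gumbel domain if and only if $S$ is bounded and its tail is doubling at the endpoint. With that endpoint equal to 1, we then have $P(RS>u)\sim P(R>u)\,E S^{uw(u)}$, where $w$ is the scaling function of $R$. Doubling is also necessary and sufficient for the Weibull analogue of this formula. We then solve the inverse problem, characterising the $S$ for which $RS$ can be in the Gumbel domain only if $R$ is. Finally, we characterise the $R$ that stay in the Gumbel domain under every bounded scaling.

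## 1. Known and new results

The variables $R,S,S_i$ are strictly positive, and factors in a product are independent. The upper endpoint of $X$ is $r_X$. Write $R\in\mathcal G(w)$ if
$$
\lim_{u\uparrow r_R}\frac{P(R>u+t/w(u))}{P(R>u)}=e^{-t}\qquad(t\in\mathbb R).
$$
The union $\mathcal G$ of these classes is the Gumbel max-domain of attraction. It is standard that $R\in\mathcal G(w)$ implies $uw(u)\to\infty$ and $ER^\lambda<\infty$ for all $\lambda>0$ [9].

For $\alpha\ge0$, say that $X$ satisfies $(\mathrm{RV}_\alpha)$ if $r_X=1$ and $P(X>1-t)$ is regularly varying at $t=0$ with index $\alpha$. For $\alpha>0$ this is the Weibull domain with endpoint 1. Put
$$M(\zeta)=ES^\zeta,\qquad \operatorname{Re}\zeta>0.$$

### Previous results

**Tail asymptotics.** Hashorva, Pakes and Tang [7, Theorem 3.1] assume that $S$ satisfies $(\mathrm{RV}_\alpha)$. For $R\in\mathcal G(w)$ they prove that $RS\in\mathcal G(w)$ and
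$$
P(RS>u)\sim\Gamma(1+\alpha)\,P\Big(S>1-\frac1{uw(u)}\Big)P(R>u). \tag{1}
$$
For $R$ satisfying $(\mathrm{RV}_\gamma)$ they prove
$$
P(RS>u)\sim\frac{\Gamma(1+\alpha)\Gamma(1+\gamma)}{\Gamma(1+\alpha+\gamma)}P(S>u)P(R>u). \tag{2}
$$
Several factors are handled by iteration.

**Arbitrary bounded factors.** Dębicki, Farkas and Hashorva [5, Theorem 1.1] prove that $RS\in\mathcal G(w)$ whenever $r_S=1$, provided $R\in\mathcal G(w)$, $r_R=\infty$ and $w$ is regularly varying.

**The inverse problem.** Hashorva and Pakes [6, Theorem 4.1] prove that $RS\in\mathcal G(w)$ implies $R\in\mathcal G(w)$ when $S$ has a beta distribution. In the Fréchet domain with index $\gamma$, Jacobsen, Mikosch, Rosiński and Samorodnitsky [8] solve the inverse problem. Under a moment assumption, their criterion is $M(\gamma+i\tau)\ne0$ for all real $\tau$.

To my knowledge these are the strongest previous results on the questions below. In the Gumbel case they give sufficient conditions only.

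### New results

We use two conditions on $S$.

**(D)** $\quad r_S<\infty$ and $\displaystyle\limsup_{t\downarrow0}\frac{P(S>r_S-2t)}{P(S>r_S-t)}<\infty$.

**(W)** $\quad M(\lambda)<\infty$ for all $\lambda>0$, and $\displaystyle\liminf_{\lambda\to\infty}\frac{|M(\lambda(1+i\tau))|}{M(\lambda)}>0$ for each $\tau\in\mathbb R$.

We show that $(\mathrm{RV}_\alpha)\Rightarrow(\mathrm W)\Rightarrow(\mathrm D)$, and that neither implication can be reversed.

**Theorem 1 (direct problem).** Let $S$ be any positive random variable.

(a) $RS\in\mathcal G$ for every $R\in\mathcal G$ if and only if (D) holds.

(b) If $r_S=1$ and (D) holds, then every $R\in\mathcal G(w)$ satisfies $RS\in\mathcal G(w)$ and
$$
P(RS>u)\sim P(R>u)\,ES^{uw(u)},\qquad u\uparrow r_R. \tag{3}
$$

(c) If $r_S=1$ and (D) fails, then for each $r\in(0,\infty]$ there is $R\in\mathcal G(w)$, with endpoint $r$ and hazard rate $w$, such that $RS\notin\mathcal G$ and (3) fails.

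Formula (3) is a Gumbel version of Breiman's lemma [3], with the local tail index $uw(u)$ in place of a constant index. Under $(\mathrm{RV}_\alpha)$ it reduces to (1), by (8) below.

**Theorem 2 (inverse problem).** Suppose $M(\lambda)<\infty$ for all $\lambda>0$. The implication
$$RS\in\mathcal G\ \Longrightarrow\ R\in\mathcal G$$
holds for all $R$ if and only if (W) holds. Moreover, (W) implies (D). If (W) holds and $r_S=1$, then $RS\in\mathcal G(w)$ if and only if $R\in\mathcal G(w)$.

The moment assumption loses nothing, since without it $RS$ is never in $\mathcal G$.

Induction on the number of factors gives the following strengthening of [7, Theorem 3.1(a)].

**Corollary.** Let $S_1,\dots,S_n$ have endpoint 1, and let $X_n=RS_1\cdots S_n$. If each $S_i$ satisfies (D) and $R\in\mathcal G(w)$, then $X_n\in\mathcal G(w)$ and
$$
P(X_n>u)\sim P(R>u)\prod_{i=1}^nES_i^{uw(u)}.
$$
If each $S_i$ satisfies (W), in particular under the hypotheses of [7] on the $S_i$, then $X_n\in\mathcal G(w)$ if and only if $R\in\mathcal G(w)$.

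The next theorem replaces the hypothesis of [5] by the optimal one.

**Theorem 3 (all bounded factors).** Let $R\in\mathcal G(w)$. Then $RS\in\mathcal G$ for every bounded $S$ if and only if
$$
r_R=\infty\quad\text{and}\quad w(v)/w(u)\to1\ \text{ whenever } u\to\infty,\ v/u\to1. \tag{4}
$$
In that case $RS\in\mathcal G(w)$ whenever $r_S=1$.

**Theorem 4 (Weibull case).** Let $r_S=1$ and $\gamma>0$.

(a) The relation
$$
P(RS>u)\sim P(R>u)\,E\Big(1-\frac{\log S}{\log u}\Big)_+^{\gamma},\qquad u\uparrow1, \tag{5}
$$
holds for every $R$ satisfying $(\mathrm{RV}_\gamma)$ if and only if (D) holds.

(b) Let $R$ satisfy $(\mathrm{RV}_\gamma)$. Then $RS\in\mathcal G(w)$ if and only if $S\in\mathcal G(w)$. Also, $RS$ satisfies $(\mathrm{RV}_\beta)$ if and only if $\beta\ge\gamma$ and $S$ satisfies $(\mathrm{RV}_{\beta-\gamma})$.

The last assertion is a direct consequence of Karamata's Tauberian theorem and is included for completeness.

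## 2. Preliminaries

We work on the logarithmic scale. Put
$$
Z=-\log S,\qquad U(z)=P(Z\le z),\qquad T(x)=P(\log R>x),
$$
$$
K(x)=P(\log(RS)>x)=E\,T(x+Z),\qquad x_*=\log r_R.
$$
If $r_S=1$, then $Z\ge0$, $U(z)>0$ for $z>0$, and $T$ and $K$ have the same endpoint. In that case, for each $\varepsilon\in(0,1)$ and all small $z$,
$$P(S>1-(1-\varepsilon)z)\le U(z)\le P(S>1-z).$$
So (D) says that $U(2z)=O(U(z))$ as $z\downarrow0$, and $(\mathrm{RV}_\alpha)$ says that $U$ is regularly varying at 0 with index $\alpha$.

We write $P_\lambda$ and $E_\lambda$ for the tilted law $dP_\lambda=e^{-\lambda Z}dP/M(\lambda)$ and its expectation. Constants $C$ may change from line to line.

### Gumbel tails

For a tail $T$ with endpoint $x_*$, write $T\in\mathcal E(h)$ if, as $x\uparrow x_*$,
$$
h(x)\to\infty\quad\text{and}\quad T(x+t/h(x))/T(x)\to e^{-t}\quad(t\in\mathbb R).
$$
Let $\mathcal E$ be the union of these classes. We use three facts.

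**(F1)** By monotonicity, the convergence is uniform on compact sets of $t$ and on $[0,\infty)$. Hence $h$ may be replaced by any asymptotically equivalent function, and $T(x+z)/T(x)\to0$ for fixed $z>0$. It also follows that $R\in\mathcal G(w)$ if and only if $T\in\mathcal E(h)$ with $h(x)=e^xw(e^x)$.

**(F2)** By the von Mises representation ([1]; [9, Section 1.1]), $T\in\mathcal E(h)$ if and only if, near $x_*$,
$$
T(x)=c(x)\exp\Big(-\int_{x_0}^x\frac{dy}{a(y)}\Big).
$$
Here $c(x)\to c\in(0,\infty)$, and $a>0$ is locally absolutely continuous with $a\sim1/h$, $a\to0$ and $a'\to0$. In particular, $a(x+ta(x))/a(x)\to1$ locally uniformly in $t$.

**(F3)** Suppose $y_n\to x_*$ from below, $s_n\ge0$, and
$$T(y_n+s_n)/T(y_n)\to A_1,\qquad T(y_n+2s_n)/T(y_n)\to A_2\ne A_1^2.$$
Then $T\notin\mathcal E$. This follows from the uniformity in (F1).

The following is a variant of a bound of Davis and Resnick [4].

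**Lemma 1.** Let $T\in\mathcal E$, with $a$ as in (F2), and let $p\ge0$, $N\ge1$. For $x$ near $x_*$, $t\ge0$ and $y=x+ta(x)<x_*$,
$$
\frac{T(y)}{T(x)}\max\Big(1,\frac{a(x)}{a(y)}\Big)^p\le C(1+t)^{-N}.
$$

*Proof.* Put $\varepsilon=1/(N+p)$ and $H=\int_x^ydv/a(v)$. For $x$ near $x_*$ we have $|a'|\le\varepsilon$ on $[x,x_*)$ and $T(y)/T(x)\le2e^{-H}$. The bound on $a'$ gives
$$a(x)/a(y)\le e^{\varepsilon H},\qquad \varepsilon H\ge\log(1+\varepsilon t).$$
So the left side in the lemma is at most $2e^{-N\varepsilon H}\le2(1+\varepsilon t)^{-N}$. ∎

### Doubling factors

Suppose $r_S=1$ and (D) holds. Iterating the doubling inequality gives $p\ge0$ such that
$$U(sz)\le Cs^pU(z)\qquad(s\ge1,\ z>0).$$
By Fubini's theorem,
$$M(\lambda\zeta)=\zeta\int_0^\infty e^{-\zeta s}U(s/\lambda)\,ds.$$
Taking $\zeta=1$ gives the standard estimate
$$
e^{-1}U(1/\lambda)\le M(\lambda)\le CU(1/\lambda). \tag{6}
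$$
Define measures $\mu_\lambda=P(\lambda Z\in\cdot\,)/M(\lambda)$ on $[0,\infty)$. Then $\int e^{-z}\mu_\lambda(dz)=1$. Uniformly in $\lambda>0$, $s\ge0$ and $A\ge1$,
$$
\mu_\lambda[0,s]\le C(1+s)^p,\qquad \int_{(A,\infty)}(1+z)^{-p-1}\mu_\lambda(dz)\le C/A. \tag{7}
$$
The first bound follows from (6), and the second by summing over dyadic intervals.

Under $(\mathrm{RV}_\alpha)$, dominated convergence in the Fubini identity gives
$$
M(\lambda\zeta)/U(1/\lambda)\to\Gamma(1+\alpha)\zeta^{-\alpha}\qquad(\lambda\to\infty). \tag{8}
$$
In particular, $(\mathrm{RV}_\alpha)$ implies (W).

The next lemma derives (D) from the moments of $S$. It is used in both Theorem 1 and Theorem 2.

**Lemma 2.** Let $\kappa=\log M$ be finite on $(0,\infty)$, and put
$$
\Delta_\delta(\lambda)=\kappa((1+\delta)\lambda)+\kappa((1-\delta)\lambda)-2\kappa(\lambda).
$$
If $\Delta_\delta(\lambda)$ is bounded as $\lambda\to\infty$ for some $\delta\in(0,1)$, then (D) holds.

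*Proof.* The function $\kappa$ is smooth and convex. With $q=1+\delta/2$,
$$
\Delta_\delta(\lambda)=\int_0^{\delta\lambda}\big(\kappa'(\lambda+v)-\kappa'(\lambda-v)\big)dv\ge\frac{\delta\lambda}2\big(\kappa'(q\lambda)-\kappa'(\lambda)\big).
$$
Thus $\kappa'(q\lambda)-\kappa'(\lambda)\le C/\lambda$ for large $\lambda$. Summing over $\lambda,q\lambda,q^2\lambda,\dots$ gives $\kappa'(\infty)-\kappa'(\lambda)\le c/\lambda$ for some $c>0$.

Since $\kappa'(\infty)=\lim\kappa(\lambda)/\lambda=\log r_S$, the variable $S$ is bounded. Rescale so that $r_S=1$. Then $Z\ge0$ and $E_\lambda Z=-\kappa'(\lambda)\le c/\lambda$. By Markov's inequality, $P_\lambda(Z\le2c/\lambda)\ge\frac12$. Hence
$$
U(2c/\lambda)\ge\tfrac12M(\lambda)\ge\tfrac12e^{-4c}\,U(4c/\lambda)
$$
for all large $\lambda$, which is (D). ∎

## 3. Proof of Theorem 1

### Sufficiency

Let $r_S=1$, assume (D), and let $T\in\mathcal E(h)$. Fix $t\in\mathbb R$ and put $\lambda=h(x)$. Then
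$$
\frac{K(x+t/\lambda)}{T(x)M(\lambda)}-e^{-t}
=\int\Big(\frac{T(x+(t+z)/\lambda)}{T(x)}-e^{-t-z}\Big)\mu_\lambda(dz).
$$
As $x\uparrow x_*$, the integrand tends to 0 uniformly on compact sets. By Lemma 1, its absolute value is at most $C_t(1+z)^{-p-1}$ for $x$ near $x_*$. So the integral tends to 0 by (7).

The case $t=0$ is (3), and the general case then gives $K\in\mathcal E(h)$. This proves (b). After rescaling $S$, it also proves sufficiency in (a).

### Necessity

Suppose (D) fails. If some $M(\lambda)$ is infinite, then $E(RS)^\lambda=\infty$, so $RS\notin\mathcal G$ for every $R$. We may therefore assume $M$ is finite. By Lemma 2 with $\delta=\frac12$,
$$
Q(\lambda)=\frac{\sqrt{M(\lambda)M(3\lambda)}}{M(2\lambda)}\quad\text{satisfies}\quad\limsup_{\lambda\to\infty}Q(\lambda)=\infty.
$$
We construct a tail whose hazard rate repeatedly falls slowly from $3\lambda$ to $\lambda$. Multiplication by $S$ will turn each slow transition into an abrupt one.

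**Step 1: one transition.** For $L>0$ let
$$
\psi_L(t)=\begin{cases}(t^2+L^2)/(2L),&|t|\le L,\\ |t|,&|t|\ge L,\end{cases}
\qquad f_L(t)=e^{-2t+\psi_L(t)}.
$$
Then $f_L(t)=e^{-3t}$ for $t\le-L$ and $f_L(t)=e^{-t}$ for $t\ge L$. In between, $-(\log f_L)'$ falls linearly from 3 to 1. Since $|e^{\psi_L(t)}-2\cosh t|\le2e^L$,
$$
|f_L(t)-e^{-t}-e^{-3t}|\le2e^Le^{-2t}\qquad(t\in\mathbb R). \tag{9}
$$

Given $\lambda$ with $Q=Q(\lambda)>1$, put
$$
L=\tfrac12\log Q,\qquad b=\tfrac12\log\frac{M(3\lambda)}{M(\lambda)},\qquad B=e^{-b}M(\lambda).
$$
Then $e^{-3b}M(3\lambda)=B$ and $e^{-2b}M(2\lambda)=B/Q$. For $t\ge0$ and $\ell>0$, inequality (9) gives
$$
\big|B^{-1}Ef_L(b+t+\lambda Z)-e^{-t}-e^{-3t}\big|\le2Q^{-1/2}, \tag{10}
$$
$$
B^{-1}E\big[f_L(b+t+\lambda Z);\,|Z|>\ell\big]\le P_\lambda(|Z|>\ell)+P_{3\lambda}(|Z|>\ell)+2Q^{-1/2}. \tag{11}
$$

**Step 2: parameters.** Choose $\lambda_n\uparrow\infty$ with $1<Q(\lambda_n)\to\infty$, and write $L_n,b_n,B_n$ for the quantities above. Choose $\ell_n>0$ such that
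$$
\lambda_n\ell_n\ge|b_n|+L_n+n,\qquad P_{\lambda_n}(|Z|>\ell_n)+P_{3\lambda_n}(|Z|>\ell_n)\le1/n. \tag{12}
$$
This can always be done with $\ell_n\ge1$, by taking $\ell_n$ large.

If $r_S=1$, we can instead prescribe $\ell_n=2^{-n}$ and then take $\lambda_n$ large. Indeed, in that case $\kappa(\lambda)=o(\lambda)$. Hence $|b|+L=o(\lambda)$, and $P_\lambda(Z>\ell)\le e^{-\lambda\ell}/M(\lambda)\to0$ for fixed $\ell$.

**Step 3: the tail.** Starting at 0, lay out consecutive intervals $I_1,J_1,I_2,J_2,\dots$, where $I_n=[c_n-2\ell_n,c_n+2\ell_n]$ and $|J_n|=\ell_n$. They fill $[0,x_*)$, where $x_*=5\sum\ell_n$. Define a continuous function $h$ on $[0,x_*)$ as follows.

- On $I_n$, let $h(x)=\lambda_n\big(2-\psi_{L_n}'(\lambda_n(x-c_n))\big)$. This falls from $3\lambda_n$ to $\lambda_n$.
- On $J_n$, let $1/h$ be affine, going from $1/\lambda_n$ to $1/(3\lambda_{n+1})$.

Then $h\to\infty$ and $\int_0^{x_*}h=\infty$. Also, $|(1/h)'|\le1/L_n$ on $I_n$ and $|(1/h)'|\le1/(\lambda_n\ell_n)\le1/n$ on $J_n$.

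Put $T(x)=\exp(-\int_0^xh)$ on $[0,x_*)$, with $T=1$ to the left and $T=0$ to the right. By (F2), $T\in\mathcal E(h)$.

On $I_n$ we have $T(x)=C_nf_{L_n}(\lambda_n(x-c_n))$ for a constant $C_n>0$. The hazard rate is at most $3\lambda_n$ to the left of $I_n$ and at least $\lambda_n$ to its right. Hence
$$
T(x)\le C_nf_{L_n}(\lambda_n(x-c_n))\qquad\text{for all }x\in\mathbb R.
$$

**Step 4: the product.** Put $y_n=c_n+b_n/\lambda_n\in I_n$. Under either choice in Step 2, $y_n$ tends to the endpoint of $K$.

Fix $t\ge0$ and let $n\ge t$. By (12), $y_n+t/\lambda_n+Z\in I_n$ on the event $|Z|\le\ell_n$. So Step 3 and (10)–(12) give
$$
\frac{K(y_n+t/\lambda_n)}{C_nB_n}\to e^{-t}+e^{-3t}. \tag{13}
$$
Thus $K(y_n+t/\lambda_n)/K(y_n)\to\frac12(e^{-t}+e^{-3t})$. By (F3) with $s_n=1/\lambda_n$, we have $K\notin\mathcal E$. This completes (a).

Now let $r_S=1$. Then $M$ is nonincreasing, so
$$e^{-b_n}=Q(\lambda_n)\frac{M(2\lambda_n)}{M(3\lambda_n)}\ge e^{2L_n}.$$
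Hence $b_n\le-L_n$, which gives $h(y_n)=3\lambda_n$ and
$$T(y_n)M(h(y_n))=C_ne^{-3b_n}M(3\lambda_n)=C_nB_n.$$
By (13), the ratio of the two sides of (3) tends to 2 along $u=e^{y_n}$.

The two choices in Step 2 give an infinite and a finite endpoint, and rescaling $R$ gives any prescribed finite endpoint. This proves (c). ∎

## 4. Proof of Theorem 2

### (W) implies (D)

For $k\in\mathbb N$, consider the closed sets
$$
A_k=\{\tau\in\mathbb R:\ |M(\lambda(1+i\tau))|\ge M(\lambda)/k\ \text{ for all }\lambda\ge k\}.
$$
By (W) they cover $\mathbb R$. By Baire's theorem, some $A_k$ contains an open interval $I$.

Choose $\tau_0\in I$ and $r\in(0,1)$ so that the closed disc $D$ with centre $1+i\tau_0$ and radius $r$ lies in the sector
$$\{\zeta:\operatorname{Re}\zeta>0,\ \operatorname{Im}\zeta/\operatorname{Re}\zeta\in I\}.$$
For $\lambda\ge k/(1-r)$ and $\zeta\in\lambda D$,
$$
\kappa(\operatorname{Re}\zeta)-\log k\le\log|M(\zeta)|\le\kappa(\operatorname{Re}\zeta).
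$$
In particular, the analytic function $M$ has no zero on $\lambda D$, so $\log|M|$ is harmonic near that disc. The mean value property gives
$$
\frac1{2\pi}\int_0^{2\pi}\kappa(\lambda(1+r\cos\theta))\,d\theta-\kappa(\lambda)\le\log k.
$$
The left side equals $\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\Delta_{r\cos\theta}(\lambda)\,d\theta$. By convexity, $\Delta_\delta$ is nonnegative and nondecreasing in $\delta$. Restricting the integral to $|\theta|\le\pi/3$ gives $\Delta_{r/2}(\lambda)\le3\log k$. Lemma 2 now gives (D).

### Sufficiency of (W)

We use compactness followed by a uniqueness argument, as in [8]. Here the kernel also varies with the level, and it need not converge.

By the previous step we may assume $r_S=1$ and use (6) and (7). Let $K\in\mathcal E(h)$, and let $a$ be as in (F2) for $K$. In view of Theorem 1(b), it suffices to show $T\in\mathcal E(h)$. Define the nonincreasing functions
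$$
f_x(t)=\frac{T(x+ta(x))\,M(1/a(x))}{K(x)}.
$$
They satisfy
$$
\int f_x(t+z)\,\mu_{1/a(x)}(dz)=\frac{K(x+ta(x))}{K(x)}\to e^{-t}\qquad(x\uparrow x_*). \tag{14}
$$

**A priori bounds.** Since $T$ is monotone, for $y$ near $x_*$,
$$T(y)U(a(y))\le K(y-a(y))\le3K(y).$$
With $y=x+ta(x)<x_*$, this estimate, (6) and doubling give
$$
f_x(t)\le C\,\frac{K(y)}{K(x)}\max\Big(1,\frac{a(x)}{a(y)}\Big)^p.
$$
If $y\ge x_*$, then $f_x(t)=0$. By (F2) and Lemma 1 applied to $K$, there is a constant $C$ such that
$$
\limsup_{x\uparrow x_*}f_x(t)\le Ce^{-t}\quad(t\in\mathbb R),\qquad
f_x(t)\le C(1+t)^{-p-1}\quad(t\ge0,\ x\text{ near }x_*). \tag{15}
$$

**Limits.** Take any sequence $x_n\uparrow x_*$ and put $\lambda_n=1/a(x_n)\to\infty$. By (7), (15) and Helly's theorem, we can pass to a subsequence along which $f_{x_n}\to f$ pointwise and $\mu_{\lambda_n}\to\mu$ vaguely on $[0,\infty)$. The limit $f$ is nonincreasing with $0\le f(t)\le Ce^{-t}$, and $\mu$ has polynomial growth.

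Exclude the countably many $t$ for which $t+z$ is a discontinuity of $f$ for some atom $z$ of $\mu$. For any other $t$, monotonicity shows that, for $\mu$-almost every $z$,
$$f_{x_n}(t+z_n)\to f(t+z)\quad\text{whenever }z_n\to z.$$
By the extended continuous mapping theorem, the integrals in (14) restricted to $[0,A]$ converge to $\int_{[0,A]}f(t+z)\mu(dz)$ whenever $\mu\{A\}=0$. By (7) and (15), the integrals over $(A,\infty)$ are $O(1/A)$ uniformly in large $n$. Therefore
$$
\int f(t+z)\,\mu(dz)=e^{-t}\qquad\text{for almost every }t. \tag{16}
$$

**Uniqueness.** Let $\nu(dz)=e^{-z}\mu(dz)$. By (7),
$$
\int e^{-i\tau z}\nu(dz)=\lim_n\frac{M(\lambda_n(1+i\tau))}{M(\lambda_n)}.
$$
So $\nu$ is a probability measure, and by (W) its Fourier transform has no real zero.

The function $g(t)=e^tf(t)-1$ is bounded, and (16) says that $\int g(t+z)\nu(dz)=0$ for almost every $t$. Let $k$ be the convolution of $\nu$ with a Gaussian density. Then $g$ annihilates every translate of $k$.

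Wiener's theorem [10, Chapter 9] states that the translates of an $L^1$ function with nowhere vanishing Fourier transform span a dense subspace of $L^1$. It applies to $k$, so $g=0$ almost everywhere. By monotonicity, $f(t)=e^{-t}$ for every $t$.

The sequence $x_n$ was arbitrary, so $f_x(t)\to e^{-t}$ as $x\uparrow x_*$. Hence
$$T(x+ta(x))/T(x)=f_x(t)/f_x(0)\to e^{-t},$$
that is, $T\in\mathcal E(h)$.

### Necessity of (W)

Suppose (W) fails. Here $S$ need not be bounded. By conjugation symmetry, there are $\tau>0$ and $1\le\lambda_n\uparrow\infty$ with
$$
M(\lambda_n(1+i\tau))/M(\lambda_n)\to0. \tag{17}
$$
We use a localised form of the cosine perturbation in [8].

Choose a nondecreasing sequence $\ell_n\ge n$ such that
$$P_\lambda(|Z|>\ell_n)\le1/n\qquad\text{for all }\lambda\in[1,\lambda_{n+1}].$$
This is possible because, on that interval, $S^\lambda\le1+S^{\lambda_{n+1}}$ and $M$ is bounded away from zero.

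Starting at 0, lay out consecutive intervals $I_1,J_1,I_2,J_2,\dots$. Let $I_n$ have centre $c_n$ and half-length $(n+2)\ell_n$, and let
$$|J_n|=\max\{2\ell_{n+1},\ (\lambda_{n+1}-\lambda_n)\ell_{n+1}^3\}.$$
Let $h=\lambda_n$ on $I_n$, interpolate linearly on $J_n$, and let $h=0$ on $(-\infty,0)$. Put $T_0(x)=\exp(-\int_0^xh)$. Since $h$ is nondecreasing,
$$
\vartheta(x,z):=e^{h(x)z}\,T_0(x+z)/T_0(x)\in(0,1]\qquad\text{for all }x,z.
$$

Define
$$
\chi_n(x)=\Big(1-\frac{|x-c_n|}{n\ell_n}\Big)_+,\qquad v(x)=\sum_n\chi_n(x)\cos(\tau\lambda_n(x-c_n)),
$$
and put $T=T_0(1+\varepsilon v)$ with $\varepsilon=1/(\tau+2)$.

The function $v$ vanishes outside the intervals $I_n$. On $I_n$ we have $|v|\le1$ and $|v'|\le(\tau+1)\lambda_n$, so almost everywhere
$$(\log T)'\le-\lambda_n+\frac{\varepsilon(\tau+1)\lambda_n}{1-\varepsilon}=0.$$
Thus $T$ is a continuous tail function. It satisfies
$$
\frac{T(c_n+t/\lambda_n)}{T(c_n)}\to e^{-t}\,\frac{1+\varepsilon\cos\tau t}{1+\varepsilon}.
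$$
By (F3) with $s_n=\pi/(\tau\lambda_n)$, we have $T\notin\mathcal E$.

It remains to show $K\in\mathcal E$. Let $n\ge2$, $x\in I_n\cup J_n$ and $|z|\le2\ell_n$. The segment from $x$ to $x+z$ lies in $J_{n-1}\cup I_n\cup J_n\cup I_{n+1}$, where $h$ has Lipschitz constant at most $\ell_n^{-3}$. Also, $\chi_m(x+z)=0$ for $m\ne n$. Hence
$$
\vartheta(x,z)\ge e^{-2/\ell_n},\qquad
\big|v(x+z)-\chi_n(x)\cos(\tau\lambda_n(x+z-c_n))\big|\le2/n.
$$

Fix $t\in\mathbb R$, and put $\lambda=h(x)$ and $Z'=Z+t/\lambda$. For large $n$ we have $P_\lambda(|Z'|>2\ell_n)\le1/n$. Therefore, uniformly in $x\in I_n\cup J_n$,
$$
\begin{aligned}
\frac{K(x+t/\lambda)}{T_0(x)M(\lambda)}
&=e^{-t}E_\lambda\big[\vartheta(x,Z')(1+\varepsilon v(x+Z'))\big]\\
&=e^{-t}\Big(1+\varepsilon\chi_n(x)E_\lambda\cos(\tau\lambda_n(x+Z'-c_n))+o(1)\Big).
\end{aligned}
$$
If $\chi_n(x)\ne0$, then $\lambda=\lambda_n$, and the last expectation has modulus at most $|M(\lambda_n(1+i\tau))|/M(\lambda_n)$. By (17), the whole expression tends to $e^{-t}$.

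So $K\in\mathcal E(h)$. That is, $RS\in\mathcal G$ while $R\notin\mathcal G$. ∎

## 5. Proof of Theorem 3

By (F2) we may take $h=1/a$ continuous. Condition (4) says that $x_*=\infty$ and that $h(x+z)/h(x)\to1$ as $x\to\infty$ and $z\downarrow0$.

**Sufficiency.** This direction follows the argument of [5]. Rescale so that $r_S=1$. For fixed $\delta>0$, (F1) gives
$$
\frac{E[T(y+Z);Z>\delta]}{K(y)}\le\frac{T(y+\delta)}{T(y+\delta/2)U(\delta/2)}\to0\qquad(y\to\infty). \tag{18}
$$
Fix $t\in\mathbb R$ and $\varepsilon>0$. By (4) and (F1) there is $\delta>0$ such that, for all large $x$,
$$
\sup_{0\le z\le\delta}\Big|\frac{T(x+z+t/h(x))}{T(x+z)}-e^{-t}\Big|\le\varepsilon.
$$
Integrate over $\{Z\le\delta\}$, and apply (18) at $y=x$ and at $y=x+t/h(x)$. Letting $\varepsilon\downarrow0$ gives $K(x+t/h(x))/K(x)\to e^{-t}$.

**Necessity.** Suppose (4) fails. Then there are $x_n\uparrow x_*$ and positive $z_n\to0$, with $x_n+z_n<x_*$, such that $h(x_n+z_n)/h(x_n)$ stays away from 1. When $x_*<\infty$, this follows from $h\to\infty$.

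Pass to a subsequence and shrink $z_n$ by the intermediate value theorem, so that
$$h(x_n+z_n)=c\,h(x_n)$$
for a constant $c\in(0,\infty)\setminus\{1\}$. By (F2), $z_nh(x_n)\to\infty$. Hence $\rho_n:=T(x_n+z_n)/T(x_n)\to0$.

Select a further subsequence inductively and relabel it. With $q_1=1$ and $q_n=\rho_1\cdots\rho_{n-1}$, we require $\rho_n<1/2$ for all $n$ and, for $n\ge2$,
$$
z_n\le z_{n-1}/2,\qquad z_nh(x_{n-1})\le1/n,\qquad T(x_n+z_{n-1})\le q_nT(x_n+z_n)/n.
$$
The last requirement can be met by (F1), because $q_n$ and $z_{n-1}$ are fixed before the $n$th term is chosen.

Define $S=e^{-Z}$ by $P(Z=z_n)=q_n-q_{n+1}$, so that $r_S=1$. Put
$$m_n=q_nT(x_n+z_n)=q_{n+1}T(x_n).$$
For fixed $t\ge0$, the contributions to $K(x_n+t/h(x_n))$ are as follows.

- The event $Z<z_n$ has probability $q_{n+1}$, and on it $Zh(x_n)\le1/(n+1)$. It contributes $m_n(e^{-t}+o(1))$.
- The event $Z=z_n$ has probability $q_n(1-\rho_n)$. It contributes $m_n(e^{-ct}+o(1))$.
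- The event $Z>z_n$ contributes at most $T(x_n+z_{n-1})\le m_n/n$.

Thus $K(x_n+t/h(x_n))/K(x_n)\to\frac12(e^{-t}+e^{-ct})$. Since $c\ne1$, (F3) gives $K\notin\mathcal E$. ∎

## 6. Proof of Theorem 4

**(a)** Put $V(y)=P(R>e^{-y})$ and $N(y)=E(1-Z/y)_+^\gamma$. The hypothesis on $R$ says that $V$ vanishes on $(-\infty,0]$ and is regularly varying at $0+$ with index $\gamma$. Relation (5) reads
$$EV(y-Z)\sim V(y)N(y),\qquad y\downarrow0.$$
By monotonicity, $V(sy)/V(y)\to s^\gamma$ uniformly for $s\in[0,1]$. Hence
$$EV(y-Z)/V(y)-N(y)=o(U(y)).$$
Since $N(y)\ge2^{-\gamma}U(y/2)$, condition (D) implies (5).

Now suppose (D) fails. For each $\delta\in(0,1)$ there are arbitrarily small $y$ with $U((1-\delta)y)\le N(y)/2$. Otherwise we would have
$$U((1-\delta)y)\ge\tfrac12N(y)\ge\tfrac12(\delta/2)^\gamma\,U((1-\delta/2)y)$$
for all small $y$, and iterating this would give (D).

Put $\delta_n=2^{-(n+1)/\gamma}$. Choose $y_n>0$ with $y_{n+1}<\delta_ny_n$ and $U((1-\delta_n)y_n)\le N(y_n)/2$.

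Let $\omega$ be the continuous function on $(0,y_1]$ with $\omega(y_1)=1$ that is proportional to $y^{-\gamma/(n+1)}$ on $[\delta_ny_n,y_n]$ and constant between these intervals. It is nonincreasing and slowly varying at 0, and $\omega(\delta_ny_n)=2\omega(y_n)$.

The function $V(y)=(y/y_1)^\gamma\omega(y)$ increases from 0 to 1 on $(0,y_1]$. So it defines a variable $R$ satisfying $(\mathrm{RV}_\gamma)$. On $\{Z<y_n\}$ the ratio $\omega(y_n-Z)/\omega(y_n)$ is at least 1, and it is at least 2 if also $Z>(1-\delta_n)y_n$. Therefore
$$
\frac{EV(y_n-Z)}{V(y_n)}\ge2N(y_n)-U((1-\delta_n)y_n)\ge\tfrac32N(y_n),
$$
and (5) fails.

**(b)** By (8), $R$ satisfies (W). The first assertion is then Theorem 2 with the two factors interchanged.

By Karamata's Tauberian theorem [2, Section 1.7], a variable $X$ with $r_X=1$ satisfies $(\mathrm{RV}_\alpha)$ if and only if $EX^\lambda$ is regularly varying at infinity with index $-\alpha$. The second assertion follows because $E(RS)^\lambda=ER^\lambda\cdot M(\lambda)$ and $M\le1$. ∎

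Under $(\mathrm{RV}_\alpha)$, the identity $N(y)=\int_0^1\gamma(1-s)^{\gamma-1}U(sy)\,ds$ shows that (5) reduces to (2).

## 7. Examples

**Monotone densities.** Every $S$ with a nondecreasing density on $(0,1)$ satisfies (W). Indeed, $Z$ then has a nonincreasing density, which we write as $z\mapsto\sigma(z,\infty)$ for a measure $\sigma$. Then $\zeta M(\zeta)=\int(1-e^{-\zeta y})\sigma(dy)$. Taking real parts gives
$$|M(\lambda(1+i\tau))|\ge(1+\tau^2)^{-1/2}M(\lambda).$$
So both (3) and the converse implication hold for such $S$, with no regular variation assumed.

**The three conditions on $S$ are distinct.** Let $Z$ have density $c(1+\varepsilon\cos(\beta\log z))$ on $(0,1)$, where $0<\varepsilon<1$ and $\beta>0$. Condition (D) clearly holds. Write $\varepsilon\Gamma(1+i\beta)=\rho e^{i\theta}$ with $\rho>0$, so that $\rho^2=\varepsilon^2\pi\beta/\sinh(\pi\beta)<1$. As $\operatorname{Re}\zeta\to\infty$,
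$$
M(\zeta)=\frac c\zeta\big(1+\rho\cos(\beta\log\zeta-\theta)\big)+O(e^{-\operatorname{Re}\zeta}).
$$
Thus $M$ is not regularly varying, and [7] does not apply. With $\eta=uw(u)$, Theorem 1 gives
$$
P(RS>u)\sim\frac c\eta\big(1+\rho\cos(\beta\log\eta-\theta)\big)P(R>u).
$$
The function $x\mapsto1+\rho\cos(x+iy)$ has a real zero exactly when $\rho\cosh y=1$. For $\zeta=\lambda(1+i\tau)$ we have $y=\beta\arctan\tau$. So (W) holds if and only if $\rho\cosh(\pi\beta/2)\le1$, that is,
$$
\varepsilon^2\le\frac{\tanh(\pi\beta/2)}{\pi\beta/2}.
$$
Above this threshold $S$ still preserves $\mathcal G$, but it also maps some $R\notin\mathcal G$ into $\mathcal G$.

**Condition (4).** The hazard rates $w_1(u)=2+\sin\log u$ and $w_2(u)=2+\sin\sqrt u$ both define variables in $\mathcal G$, since $(1/w_j)'\to0$. Neither is regularly varying. By Theorem 3, the first variable stays in $\mathcal G$ under every bounded scaling, while the second does not.

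**Gumbel factors.** No $S\in\mathcal G$ satisfies (D), since such an $S$ is either unbounded or has a rapidly varying tail at its endpoint. By Theorem 1, for every $S\in\mathcal G$ there is therefore an $R\in\mathcal G$ with $RS\notin\mathcal G$.

## References

1. A. A. Balkema and L. de Haan, On R. von Mises' condition for the domain of attraction of $\exp(-e^{-x})$, *Ann. Math. Statist.* 43 (1972), 1352–1354.
2. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
3. L. Breiman, On some limit theorems similar to the arc-sin law, *Theory Probab. Appl.* 10 (1965), 323–331.
4. R. A. Davis and S. I. Resnick, Extremes of moving averages of random variables from the domain of attraction of the double exponential distribution, *Stochastic Process. Appl.* 30 (1988), 41–68.
5. K. Dębicki, J. Farkas and E. Hashorva, Extremes of randomly scaled Gumbel risks, *J. Math. Anal. Appl.* 458 (2018), 30–42. Theorem numbering follows arXiv:1312.7132.
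6. E. Hashorva and A. G. Pakes, Tail asymptotics under beta random scaling, *J. Math. Anal. Appl.* 372 (2010), 496–514. Theorem numbering follows arXiv:0812.0881.
7. E. Hashorva, A. G. Pakes and Q. Tang, Asymptotics of random contractions, *Insurance Math. Econom.* 47 (2010), 405–414; arXiv:1008.0126.
8. M. Jacobsen, T. Mikosch, J. Rosiński and G. Samorodnitsky, Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws, *Ann. Appl. Probab.* 19 (2009), 210–242; arXiv:0712.0576.
9. S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes*, Springer, 1987.
10. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
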